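\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iP}{\mathfrak{P}}
\newcommand{\iQ}{\mathfrak{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Nm}{\mathbf{N}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\numberwithin{equation}{section}

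\title{On the exponent in the Malle conjecture\\ over large number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Malle conjecture predicts that a number field $K$ has about $y^{a(G)}$ extensions with group $G$ and discriminant of norm at most $y$. For general finite groups, the known lower bounds over large $K$ have exponents whose ratio to $a(G)$ can be arbitrarily small. We reach a fixed proportion of $a(G)$ for all groups. Given $G$, every number field has an extension $K$, of degree bounded in terms of $G$, over which there are at least $y^{a(G)/5-\varepsilon}$ such Galois extensions. The bound persists over all finite extensions of $K$ that are linearly disjoint from a fixed one. For an arbitrary transitive permutation group we obtain the exponent $a(G)/14$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Malle conjecture}
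Let $K$ be a number field and $G\neq1$ a finite group. Let $N(K,G,y)$ count the Galois extensions of $K$ inside $\overline K$ whose group is $G$ and whose discriminant has norm at most $y$. If $\ell$ is the least prime factor of $|G|$, put $a(G)=\ell/((\ell-1)|G|)$. Thus $1/|G|<a(G)\le 2/|G|$.

\begin{conj}[Malle \cite{Mal}]
For every $\varepsilon>0$ we have $y^{a(G)}\ll N(K,G,y)\ll y^{a(G)+\varepsilon}$ as $y\to\infty$.
\end{conj}

Our subject is the exponent in the lower bound.

\begin{defn}
Put $\displaystyle \alpha(K,G)=\liminf_{y\to\infty}\frac{\log N(K,G,y)}{\log y}$.
\end{defn}

The predicted equality $\alpha(K,G)=a(G)$ is known for abelian groups \cite{Wri} and nilpotent groups \cite{KM}; see \cite{ALWW} for further cases. A theorem of Alberts \cite{Alb} gives $\alpha(K,G)>a(G)/2$ if $G$ is a Galois group over $K$ and has a nontrivial abelian normal subgroup.

For arbitrary $G$ one enlarges the base field, so as to avoid the inverse Galois problem. Extending work of D\`ebes \cite{Deb} over $\Q$, Motte \cite[Theorems A and AB]{Mot} proved that
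\begin{equation}\label{motte}
\alpha(K,G)\ge (1-1/|G|)/\delta
\end{equation}
whenever $G$ is the group of a $K$-regular Galois extension $F/K(T)$. This applies to every $K$ containing some number field $K_0$ that depends on $G$. Here $\delta$ is any number exceeding the degree of the discriminant $\Delta_P(T)$ of a monic defining polynomial $P(T,Y)$ of $F$. If there are $r$ branch points, $\delta=3r|G|^4\log|G|$ is admissible. Related bounds, which also depend on the degrees in a defining equation, are given in \cite{BiG} and \cite{PTW}.

If $G$ needs $d(G)$ generators, then $F/K(T)$ has at least $d(G)$ finite branch points, and each contributes at least $1/a(G)$ to $\deg\Delta_P$. So the exponent in \eqref{motte} is less than $a(G)/d(G)$, however $F$ and $P$ are chosen. We replace this unbounded loss by an absolute constant.

Call a non-abelian simple subnormal subgroup $S$ of $G$ a \emph{simple component}, and put $\Out_G(S)=N_G(S)/SC_G(S)$.

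\begin{thmA}
Let $G\ne1$ be a finite group and $k$ a number field. There are number fields $k\subseteq K_0\subseteq L_0$, with $[K_0:k]$ bounded in terms of $G$ alone, such that
$$\alpha(K,G)\ge \frac{a(G)}5$$
for every number field $K\supseteq K_0$ that is linearly disjoint from $L_0$ over $K_0$.

One can take $L_0=K_0$ if $G$ has a nontrivial abelian normal subgroup, or a simple component $S$ with $\Out_G(S)$ cyclic of order at most $6$.
\end{thmA}

The disjointness condition is therefore needed only if the socle of $G$ is a product of simple groups of Lie type (counting $A_6$ as $\mathrm{PSL}_2(9)$). As a by-product, the counting argument also improves \eqref{motte} over every field to which \eqref{motte} applies.

\begin{prop}\label{regular}
If $G\neq1$ is the group of a $K$-regular Galois extension $F/K(T)$ of genus $g$, then
$$\alpha(K,G)\ge \frac1{|G|+g-1}\ge\frac1{\deg\Delta_P}.$$
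In particular, $\alpha(K,G)>2/((d(G)+1)|G|)$ for all $K$ containing a suitable number field.
\end{prop}

The statement one would like is that $\alpha(K,G)\ge a(G)$ for all $K\supseteq K_0$. We do not prove it: we can neither replace $5$ by $1$ nor remove $L_0$ in general (see Remark \ref{limits}). The Grunwald conditions considered in \cite{Mot} are not treated here.

\subsection{Extensions that need not be Galois}
Let $G\subset S_n$ be transitive, with $n\ge2$. The \emph{index} $\ind(g)$ of $g\in G$ is $n$ minus its number of cycles. Put
$$m(G)=\min_{g\ne1}\ind(g),\qquad a(G)=1/m(G).$$
Now let $N(K,G,y)$ count the extensions of degree $n$ with discriminant of norm at most $y$ whose Galois closure has group $G$ as a permutation group. Define $\alpha(K,G)$ as before. For the regular representation this agrees with \S1.1, and Malle predicts $\alpha(K,G)=a(G)$ in all cases.

In this setting $a(G)$ can be as large as $1$, whereas the exponent in \cite[\S2.5]{Mot} is still that of \eqref{motte}. A fixed proportion of $a(G)$ has been reached for special non-solvable families, such as $S_n$ \cite{EV} and $A_n$ \cite{LLT}; see also \cite{Ray} for symplectic groups. We obtain such a bound for every transitive group.

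\begin{thmB}
Let $G\subset S_n$ be transitive, $n\geq2$, and let $k$ be a number field. There are number fields $k\subseteq K_0\subseteq L_0$, with $[K_0:k]$ bounded in terms of $G$ alone, such that
$$\alpha(K,G)\ge \frac{a(G)}{14}$$
for every number field $K\supseteq K_0$ that is linearly disjoint from $L_0$ over $K_0$.

One can take $L_0=K_0$ if $\Out_G(S)$ is cyclic of order at most $6$ for every simple component $S$ of $G$.
\end{thmB}

\subsection{Group-theoretic results}
We fix the quotient of a $G$-extension by a minimal normal subgroup and let only the rest vary. This is the viewpoint of the twisted Malle conjecture \cite{Alb,ALWW}. When the normal subgroup is a power of a non-abelian simple group $S$, we need an $S$-cover of $\PP$ on which the Galois group acts by prescribed outer automorphisms. Fried and V\"olklein \cite{FV1,FV2} showed how to get such covers from Hurwitz spaces with many branch points. For our purpose the number of branch points must be bounded independently of $S$. The next two results achieve this.

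\begin{thmC}
Every non-abelian finite simple group $S\not\cong\mathrm{PSU}_3(3)$ is generated by three involutions whose conjugacy classes are each invariant under $\Aut(S)$.
\end{thmC}

\begin{corC}
For such $S$, the Hurwitz space of connected $S$-covers of $\PP$ with ten branch points, all of ramification index $2$, has a geometric component that is invariant under $\Aut(S)$.
\end{corC}

Theorem C refines a theorem of Malle, Saxl and Weigel \cite{MSW}, which gives generation by three involutions. For Theorem B we must also find a normal subgroup whose elements have small index. Write $\ind_\mu$ for the index in the natural action of $S_\mu$.

\begin{thmD}
Let $G\neq1$ be a finite permutation group and $m=m(G)$. At least one of the following holds.
\begin{enumerate}
\item[(a)] Some abelian normal subgroup of $G$ contains a nontrivial element of index at most $5m$.
\item[(b)] Some simple component of $G$ moves at most $5m$ points.
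\item[(c)] Some simple component $S\cong A_\mu$ satisfies $\ind(s)\le m\ind_\mu(s)$ for all $s\in S$.
\end{enumerate}
\end{thmD}

Theorems A to D depend on the classification of finite simple groups.

In \S2 we state three intermediate results on covers and their specializations, and deduce Theorems A and B and Proposition \ref{regular}. The group theory is done in \S3. The intermediate results are proved in \S4.

\section{Three specialization results and their applications}

Let $G\subset S_n$ be transitive and $m=m(G)$. The index is a class function. It satisfies $\ind(gh)\le\ind(g)+\ind(h)$ and $\ind(g^j)\le\ind(g)$.

Write $\Gamma_K$ for the absolute Galois group of $K$; homomorphisms are continuous. Each surjection $\Gamma_K\to G$ defines an extension of degree $n$, and each extension comes from at most $|\Aut(G)|$ surjections. So we may count surjections. At a tame prime, the exponent of the discriminant is the index of a generator of inertia.

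We use the following theorem of Alberts \cite[Corollary 1.7]{Alb} (see also \cite{AO}). If there is a surjection $\Gamma_K\to G$, and $g\ne1$ lies in an abelian normal subgroup of $G$, then
\begin{equation}\label{alberts}
\alpha(K,G)\ge1/\ind(g).
\end{equation}
By the Riemann existence theorem and Hilbert's irreducibility theorem, surjections $\Gamma_K\to G$ exist for all $K$ containing a number field that depends only on $G$.

\subsection{Statements}
Let $S$ be a simple component of $G$, identified with its group of inner automorphisms. Put $G_1=N_G(S)$ and let $\theta:G_1\to\Aut(S)$ be the conjugation map. Then $\Out_G(S)=\theta(G_1)/S$. Given a surjection $\rho:\Gamma_K\to G$, let $K'$ be the fixed field of $\rho^{-1}(G_1)$.

\begin{defn}
A \emph{family} for $(\rho,S)$ is a homomorphism $\Psi:\pi_1(U)\to\Aut(S)$, where $U$ is a nonempty open subset of $\PP$ or of an affine space over $K'$, such that
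\begin{itemize}
\item the image of the geometric fundamental group is $S$;
\item the induced map $\Gamma_{K'}\to\Out(S)$ is the one induced by $\theta\rho$.
\end{itemize}
If $U\subset\PP$ we speak of a \emph{one-parameter family}. Its \emph{weight} is $\sum_i\ind(s_i)$, where $s_1,\dots,s_r\in S$ generate inertia groups over the geometric branch points.
\end{defn}

\begin{theorem}[Existence]\label{exist}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $S\not\cong\mathrm{PSU}_3(3)$. Every number field $k$ has an extension $K_0$, of degree bounded in terms of $G$, with a surjection $\rho:\Gamma_{K_0}\to G$ and a one-parameter family for $(\rho,S)$ whose inertia generators are ten involutions.
\item[(b)] Suppose $\theta(G_1)\subseteq H=\langle x,z\rangle\subseteq\Aut(S)$ with $z\in S$, and put $f=[H:S]$. There is a number field $K_0$ with the following property. For every $K\supseteq K_0$ and every surjection $\rho:\Gamma_K\to G$, there is a one-parameter family for $(\rho,S)$ that is unramified outside $f+2$ points. Its inertia generators at these points are $H$-conjugate to $x^f$, $(xz)^f$ and $z,\dots,z$.
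\end{enumerate}
\end{theorem}

\begin{theorem}[Counting]\label{count}
\leavevmode
\begin{enumerate}
\item[(a)] If $\rho:\Gamma_K\to G$ is surjective and $(\rho,S)$ has a one-parameter family of weight $w$, then $\alpha(K,G)\ge2/w$.
\item[(b)] The same bound holds if $G$ is the group of a $K$-regular Galois extension of $K(T)$ whose inertia generators have indices adding up to $w$.
\end{enumerate}
\end{theorem}

For large alternating components we use a family with many parameters.

\begin{theorem}\label{alt}
Suppose that case {\rm(c)} of Theorem D holds with $\mu\ge16$, and that there is a surjection $\Gamma_K\to G$. Then $\alpha(K,G)\ge1/(14m)$.
\end{theorem}

\subsection{Families of small weight}

\begin{prop}\label{small}
Let $S$ be a simple component of $G$ moving $n_S$ points, and let $k$ be a number field. There are number fields $k\subseteq K_0\subseteq L_0$, with $[K_0:k]$ bounded in terms of $G$, such that the following holds for every $K\supseteq K_0$ linearly disjoint from $L_0$.

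There are a surjection $\rho:\Gamma_K\to G$ and a one-parameter family for $(\rho,S)$ whose inertia generators are either ten involutions, or at most six involutions and two further elements. Consequently
$$\alpha(K,G)\ge \frac{2}{5n_S}.$$
If $\Out_G(S)$ is cyclic of order at most $6$, one can take $L_0=K_0$.
\end{prop}

\begin{proof}
Suppose that $\Out_G(S)$ is cyclic of order $f\le6$. Then all proper quotients of $H=\theta(G_1)$ are cyclic. In a finite group with this property, every nontrivial element belongs to a generating pair \cite{BGH}. So $H=\langle x,z\rangle$ with $z$ an involution of $S$. Apply Theorem \ref{exist}(b), and enlarge $K_0$ so that it contains $k$ and surjections $\Gamma_K\to G$ exist for all $K\supseteq K_0$.

Otherwise $S\not\cong\mathrm{PSU}_3(3)$, since the outer automorphism group of $\mathrm{PSU}_3(3)$ has order $2$. Apply Theorem \ref{exist}(a), and let $L_0$ be the fixed field of $\ker\rho$. If $K$ is linearly disjoint from $L_0$, then $\rho|_{\Gamma_K}$ is surjective, and base change gives a family for it.

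An involution of $S$ has index at most $n_S/2$, and every element of $S$ has index less than $n_S$. So the weight is at most $5n_S$ in both cases, and Theorem \ref{count}(a) applies.
\end{proof}

\subsection{Proof of Theorem A and Proposition \ref{regular}}
Let $G$ act regularly. If $G$ has a nontrivial abelian normal subgroup, \eqref{alberts} gives $\alpha(K,G)>1/|G|\ge a(G)/2$ for all $K$ containing a suitable $K_0$. Otherwise a minimal normal subgroup is a product of simple components. For any simple component $S$ we have $n_S=|G|$, and Proposition \ref{small} gives $\alpha(K,G)\ge2/(5|G|)\ge a(G)/5$. This proves Theorem A.

In Proposition \ref{regular}, the Riemann--Hurwitz formula gives $w=2(|G|+g-1)$. So the first inequality is Theorem \ref{count}(b). The finite branch points contribute at most $\deg\Delta_P$ to $w$. The point $\infty$ contributes no more than they do, because suitable inertia generators have product $1$ and the index is subadditive. Hence $w\le2\deg\Delta_P$. Finally, the Riemann existence theorem gives a realization with at most $d(G)+1$ branch points, and then $w<(d(G)+1)|G|$. \qed

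\begin{rmq}\label{limits}
If $G$ has a simple component with $\Out_G(S)$ cyclic of any order $f$, the same proof gives $\alpha(K,G)\ge 2a(G)/(f+4)$ in the Galois case, for all $K\supseteq K_0$. On the other hand, let $G$ be non-abelian simple and different from $A_5$. Every connected $G$-cover of $\PP$ then has genus at least $2$, so $w>2|G|$. For these groups Theorem \ref{count} cannot give even $a(G)/2$.
\end{rmq}

\subsection{Proof of Theorem B}
We follow the cases of Theorem D. In case (a), \eqref{alberts} gives the exponent $1/(5m)$. In case (b), Proposition \ref{small} gives $2/(25m)>1/(14m)$. Now assume case (c).

If $\mu\ge16$, use Theorem \ref{alt}.

If $\mu=6$, involutions of $S$ have index at most $2m$, and all elements of $S$ have index at most $4m$. So the family of Proposition \ref{small} has weight at most $20m$, and we get the exponent $1/(10m)$.

If $\mu\le15$ and $\mu\ne6$, then $\Aut(S)=S_\mu=\langle x,z\rangle$. Here $z=(1\,2\,3)$, and $x$ is whichever of $(1\,2\cdots\mu)$ and $(2\,3\cdots\mu)$ is odd. The square of an odd permutation has at least two cycles, and its index is even. Hence $\ind_\mu(x^2)$ and $\ind_\mu((xz)^2)$ are at most $12$. Theorem \ref{exist}(b) gives a family of weight at most $(12+12+2+2)m=28m$, and we get the exponent $1/(14m)$.

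A field $L_0\ne K_0$ enters only through Proposition \ref{small}, which gives the last assertion of the theorem. \qed

\section{Proof of Theorem C, Corollary C and Theorem D}

\subsection{Proof of Theorem C}
Call a conjugacy class of $S$ \emph{stable} if $\Aut(S)$ preserves it. By \cite[Theorem A]{MSW}, $S$ is generated by three involutions. So Theorem C follows from the two lemmas below.

For $S$ of Lie type in characteristic $p$, write $S=\bG^\Phi/Z(\bG^\Phi)$, with $\bG$ simple and simply connected and $\Phi$ a Steinberg endomorphism. We use two standard facts.
\begin{itemize}
\item The group $\Aut(S)$ is generated by inner, diagonal, field and graph automorphisms. All of them are induced by bijective endomorphisms of $\bG$ \cite[\S2.5]{GLS}.
\item Semisimple elements of $\bG^\Phi$ that are conjugate in $\bG$ are conjugate in $\bG^\Phi$, because their centralizers are connected \cite[Theorems 14.16 and 21.11]{MT}.
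\end{itemize}

\begin{lemma}\label{stable}
All classes of involutions of $S$ are stable, unless $S$ is $\mathrm{Sp}_4(2^e)$ with $e\ge2$, or $F_4(2^e)$, or $\mathrm{P}\Omega^+_{4j}(q)$ with $j\ge2$.
\end{lemma}

\begin{proof}
In alternating groups these classes are determined by cycle type, and $A_6$ has only one. In the sporadic groups and the Tits group, distinct classes of involutions have distinct sizes \cite{Atlas}.

Let $p=2$. The classes are listed in \cite{AS}; see also \cite{LS}. In exceptional groups other than $F_4$, they have distinct sizes. In linear and unitary groups, the class of an involution $u$ is determined by the rank of $u-1$. In symplectic groups, and in orthogonal groups other than $\Omega_{4j}^+(q)$, it is determined by this rank and by whether $(v,uv)=0$ for all vectors $v$. Outside the excluded cases, all automorphisms come from semilinear maps preserving the geometry, or from duality in the linear case. They preserve these invariants.

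Let $p$ be odd. The groups $G_2(q)$ and ${}^2G_2(q)$ have one class of involutions. In the other cases, lift an involution to a semisimple element $u\in\bG^\Phi$. A diagonal automorphism sends $u$ to a $\bG$-conjugate of $u$. A field automorphism sends it to a $\bG$-conjugate of some $u^{p^i}$. Graph automorphisms remain only in types $A_l$, $E_6$ and $D_l$ with $l$ odd. There they act on a maximal torus as $-w_0$, where $w_0$ is the longest element of the Weyl group, so they send $u$ to a $\bG$-conjugate of $u^{-1}$. All these conjugacies hold in $\bG^\Phi$. As $u$, $u^{p^i}$ and $u^{-1}$ have the same image in $S$, the class is stable.
\end{proof}

\begin{lemma}
Each group excluded in Lemma \ref{stable} is generated by three involutions from one stable class.
\end{lemma}

\begin{proof}
In these cases the Weyl group $W$ contains $-1$. Let $\mathcal C$ be the set of elements of $\bG$ that act by inversion on some maximal torus. Those that invert a given torus $\bT$ form a coset $u\bT$. Since $t^{-1}ut=ut^2$ for $t\in\bT$, this coset is a single $\bT$-conjugacy class. Hence $\mathcal C$ is a single class of $\bG$.

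We have $(ut)^2=u^2$, and $N_{\bG}(\bT)$ preserves $u\bT$. So $u^2\in\bT$ is fixed by $W$. As $\bG$ is simply connected, its coroots are injective, and it follows that $u^2$ is killed by all roots. Thus $u^2$ is central.

Therefore $\mathcal C\cap\bG^\Phi$ maps onto a set $I$ of involutions of $S$, and $I$ is preserved by $\Aut(S)$. The set $I$ is a single class. For odd $p$ this holds because $u$ is semisimple. For $p=2$, the lists in \cite{AS} show that involutions of these groups that are conjugate in $\bG$ are conjugate in $\bG^\Phi$.

A semisimple element $z\in\bG^\Phi$ lies in a $\Phi$-stable maximal torus $\bT$. By Lang's theorem, $\bT$ is inverted by some $u\in\bG^\Phi$. Since $z=u^{-1}\cdot uz$, every semisimple element of $S$ is a product of two elements of $I$.

Guralnick and Kantor \cite{GK} exhibit a class of $S$ such that every nontrivial element generates $S$ together with some member of that class. For the three families considered here, their class is semisimple (see also \cite{BGK}). Applying this to an element of $I$ finishes the proof.
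\end{proof}

\subsection{Proof of Corollary C}\label{hurwitz}
We recall from \cite[\S\S1 and 6]{FV1} the properties of the inner Hurwitz space $\mathcal H$ for $r$ branch points. Let $\Pi$ be the absolute Galois group of $\overline\Q(T)$.
\begin{itemize}
\item The space $\mathcal H$ is a smooth variety over $\Q$. Its $\overline\Q$-points are the $S$-conjugacy classes $[\varphi]$ of surjections $\varphi:\Pi\to S$ with $r$ branch points.
\item An element $\sigma\in\Gamma_\Q$, lifted to $\tilde\sigma\in\Gamma_{\Q(T)}$, sends $[\varphi]$ to the class of $\pi\mapsto\varphi(\tilde\sigma^{-1}\pi\tilde\sigma)$.
\item The group $\Aut(S)$ acts by composition, through automorphisms defined over $\Q$.
\item Consider generating $r$-tuples of nontrivial elements with product $1$, up to simultaneous conjugation. The geometric components of $\mathcal H$ correspond, compatibly with $\Aut(S)$, to their orbits under the braid moves $(\dots,x,x',\dots)\mapsto(\dots,xx'x^{-1},x,\dots)$.
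\end{itemize}

For involutions $x_i$, write $[x_1,\dots,x_5]$ for the tuple $(x_1,x_1,\dots,x_5,x_5)$. For an involution $x$ and any $h$, braid moves give
$$(x,x,h)\sim(h,x,x)\sim(hxh^{-1},hxh^{-1},h).$$
So a pair $(x,x)$ can be moved to any position. It can also be conjugated by any element of the group generated by the other entries, which are left unchanged. These moves are classical. The way we use them is modelled on Gilman's treatment of redundant generating tuples \cite{Gil}.

Let $x_1,x_2,x_3$ be as in Theorem C and let $\eta\in\Aut(S)$. Inner automorphisms act trivially on $\mathcal H$, so we may assume that $\eta x_1=x_1$. The elements $\eta x_2$ and $\eta x_3$ are conjugate to $x_2$ and $x_3$. Both $(x_1,x_2,x_3)$ and $(x_1,\eta x_2,\eta x_3)$ generate $S$. Therefore
$$[x_1,x_2,x_3,x_2,x_3]\sim[x_1,x_2,x_3,\eta x_2,\eta x_3]\sim[x_1,\eta x_2,\eta x_3,\eta x_2,\eta x_3].$$
The last tuple is the image of the first under $\eta$. So the component of the first tuple is invariant. \qed

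\subsection{Proof of Theorem D}
Choose $g\in G$ of prime order with $\ind(g)=m$. It moves at most $2m$ points. Every commutator $[g,x]=gxg^{-1}x^{-1}$ has index at most $2m$.

\subsubsection{Reduction to a quasisimple subgroup}
The generalized Fitting subgroup $F^*(G)$ is the product of the Fitting subgroup $F(G)$ and the subnormal quasisimple subgroups. These factors commute with one another, and $F^*(G)$ contains its centralizer. So (a) holds if $g$ centralizes $F^*(G)$.

Suppose that $h=[g,x]\ne1$ for some $x\in F(G)$. The normal closure $V$ of $h$ in $G$ is nilpotent. If $V$ is abelian, (a) holds. If not, take $u$ in the second centre of $V$ but not in $Z(V)$. Then $u$ fails to commute with some conjugate $h'$ of $h$. The element $[h',u]\in Z(V)$ is nontrivial and has index at most $4m$, so (a) holds again.

We may therefore assume that $g$ does not centralize some subnormal quasisimple subgroup $Q$. Note that $Z(Q)$ lies in the abelian normal subgroup $Z(F^*(G))$. If $Q$ moves at most $5m$ points, then (a) or (b) holds, according as $Z(Q)\ne1$ or $Z(Q)=1$. So assume that $Q$ moves more than $5m$ points. Then $g$ fixes more than $3/5$ of the points of some nontrivial $Q$-orbit $\Delta$.

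\subsubsection{The element $g$ normalizes $Q$}
Suppose not. Then $x'=gxg^{-1}$ centralizes $Q$ for all $x\in Q$. Choose $\omega\in\Delta$ fixed by $g$, and put $A=\{x\in Q: gx\omega=x\omega\}$. Thus $|A|>\frac35|Q|$.

For $x\in A$ we have $x\omega=x'\omega$, so $x$ normalizes the stabilizer $Q_\omega$. Hence $Q_\omega$ is a proper normal subgroup of $Q$, and so it is central. If $x_1$, $x_2$ and $x_1x_2$ lie in $A$, then
$$x_1x_2\omega=x_1'x_2'\omega=x_1'x_2\omega=x_2x_1'\omega=x_2x_1\omega.$$
So $x_1$ and $x_2$ commute modulo $Z(Q)$. For a fixed non-central $x_1\in A$, this applies to more than $|Q|/5$ elements $x_2$. The non-abelian simple group $Q/Z(Q)$ then has a proper subgroup of index at most $4$, which is impossible.

\subsubsection{The group $Q/Z(Q)$ is alternating}
Now $Q\langle g\rangle$ acts transitively on $\Delta$. Let $J=\overline Q\langle\bar g\rangle$ be the primitive group that it induces on a system of maximal proper blocks. The element $\bar g$ fixes more than $3/5$ of the blocks.

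A nontrivial abelian normal subgroup of $J$ is transitive, hence self-centralizing, so it cannot centralize $\overline Q$. This shows first that $\overline Q\cong Q/Z(Q)$. It then shows that $C_J(\overline Q)$, which embeds in the cyclic group $J/\overline Q$, is trivial. So $J$ is almost simple. Moreover $\bar g\ne1$: otherwise $[Q,g]\subseteq Z(Q)$, and this forces $[Q,g]=1$ because $Q$ is perfect.

By \cite[Corollary 2]{BuG}, an element of prime order in an almost simple primitive group fixes at most a proportion $1/\sqrt3<3/5$ of the points, unless the group is $A_\mu$ or $S_\mu$ acting on $l$-subsets of $\{1,\dots,\mu\}$. So $J$ is of this form, with $\mu\ge5$ and $1\le l\le\mu/2$.

We claim that $\bar g\in S_\mu$ fixes at least two letters. Suppose not. If $l=1$, the fixed proportion is at most $1/5$. If $l\ge2$, an invariant $l$-set and its complement each contain at least two moved letters. Exchanging a moved letter of the set with one of the complement gives at least four non-invariant sets. Each of these splits exactly two cycles of $\bar g$, so it arises from at most two invariant sets. The fixed proportion is then at most $1/3$. Both bounds are contradictions, which proves the claim.

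\subsubsection{Conclusion}
By the claim, $\bar g$ commutes with a transposition. So for every $\tau\in S_\mu$ we have $[\bar g,\tau]=[\bar g,\tau']$ for some $\tau'\in A_\mu$. This commutator therefore lifts to an element of $Q$ of index at most $2m$.

Take $\tau=(i\ j)$ with $i$ fixed and $j$ moved by $\bar g$. Then $[\bar g,\tau]$ is a $3$-cycle. If $\bar g$ moves at least four letters, we can choose $i,j$ with $\{i,j\}\cap\{\bar gi,\bar gj\}=\emptyset$, and we get a double transposition. If $\bar g$ is a transposition or a $3$-cycle, its product with a suitable conjugate of $\bar g^{-1}$ is a double transposition. By conjugation, all $3$-cycles and all double transpositions have lifts of index at most $2m$.

Suppose that $Z(Q)=1$. Write $s\in A_\mu$ as a product of $\ind_\mu(s)$ transpositions and group them in consecutive pairs. This gives (c).

Suppose that $Z(Q)\ne1$. We use Carmichael's presentation of $A_\mu$, with generators the $3$-cycles $x_i=(i\ \ \mu-1\ \ \mu)$ for $i\le\mu-2$, and relations $x_i^3=(x_ix_j)^2=1$ for $i\ne j$. Choose lifts $\tilde x_i$ of index at most $2m$. They cannot satisfy all the relations, since the perfect group $Q$ does not split over its centre. So some $\tilde x_i^3$ or $(\tilde x_i\tilde x_j)^2$ is a nontrivial element of $Z(Q)$. Its index is at most $4m$, which gives (a). \qed

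\section{Proof of Theorems \ref{exist}, \ref{count} and \ref{alt}}

\subsection{Proof of Theorem \ref{exist}}
(a) Let $\mathcal H_0$ be the component given by Corollary C. It is geometrically irreducible over some number field $k_0$. Let $Y$ be the variety of maps $\xi:G\to\mathcal H_0$ such that $\xi(hg)=\theta(h)\xi(g)$ for all $h\in G_1$ and $g\in G$. Thus $Y\cong\mathcal H_0^{[G:G_1]}$, and $G$ acts on $Y$ by $(g\xi)(g')=\xi(g'g)$.

Put $X=Y\times\mathbb A^{|G|}$, with the regular action on the second factor. Then $X$ is geometrically irreducible and $G$ acts faithfully on it. The map $X\to\mathcal H_0$ given by $\xi\mapsto\xi(1)$ is $G_1$-equivariant.

Choose a transcendence basis of $k_0(X)^G$. After shrinking $X$, we get finite \'etale maps $X\to X/G\to V$, where the first is a $G$-torsor and $V$ is open in an affine space. By Hilbert's irreducibility theorem, some point of $V(kk_0)$ has irreducible fibre in $X$. Its fibre in $X/G$ is the spectrum of a field $K_0\supseteq k$, and $[K_0:k]\le[k_0:\Q]\deg(X/G\to V)$. Let $x$ be a geometric point of $X$ above this $K_0$-point. The rule $\sigma x=\rho(\sigma)^{-1}x$ defines a surjection $\rho:\Gamma_{K_0}\to G$.

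Let $[\varphi]$ be the image of $x$ in $\mathcal H_0$. Then $\sigma^{-1}[\varphi]=\theta\rho(\sigma)[\varphi]$ for $\sigma\in\Gamma_{K'}$. By \S\ref{hurwitz}, for each $\tilde\sigma\in\Gamma_{K'(T)}$ above $\sigma$ there is an automorphism $\Psi(\tilde\sigma)\in S\cdot\theta\rho(\sigma)$ with
$$\varphi(\tilde\sigma\pi\tilde\sigma^{-1})=\Psi(\tilde\sigma)\bigl(\varphi(\pi)\bigr)\qquad(\pi\in\Pi).$$
It is unique because $\varphi$ is onto. Hence $\Psi$ is a homomorphism extending $\varphi$. It is continuous, since the cover and its automorphisms are defined over a number field. So $\Psi$ is the required family.

(b) By the Riemann existence theorem, there is a geometrically connected $H$-cover of $\PP\setminus\{0,1,\infty\}$, over some number field $K_0$, with inertia generators $x$, $z$ and $(xz)^{-1}$. Its quotient by $S$ is cyclic of degree $f$ and unramified outside $0$ and $\infty$. Enlarge $K_0$ so that it contains the $f$-th roots of unity and this quotient has function field $K_0(T^{1/f})$. This identifies $H/S$ with the group of $f$-th roots of unity.

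Given $K$ and $\rho$, the character $\Gamma_{K'}\to H/S$ induced by $\theta\rho$ is the Kummer character of some $\lambda\in K'^{\times}$. Pull the cover back along $T=\lambda T_1^f$. The geometric monodromy group becomes $S$, and the induced map to $H/S$ is the given character. The inertia generators at $0$, at $\infty$ and at the $f$ roots of $\lambda T_1^f=1$ are as stated. \qed

\subsection{Proof of Theorem \ref{count}}
From now on, implied constants may depend on $K$, $G$, $\rho$, the family and $\varepsilon$. We write $\Nm$ for the absolute norm and put $d=[K':\Q]$.

Let $\Psi$ be a family for $(\rho,S)$, with any number of parameters. A point $t\in U(K')$ gives a specialization $\psi_t:\Gamma_{K'}\to\theta(G_1)$. It is defined up to conjugation by $S$, and it is congruent to $\theta\rho$ modulo $S$. Put
$$D(\psi_t)=\prod_{\iP}(\Nm\iP)^{\ind(s_\iP)}.$$
Here $\iP$ runs over the primes of $K'$ not dividing $|G|$ at which the image of inertia lies in $S$, and $s_\iP$ generates that image.

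\subsubsection{From specializations to $G$-extensions}

\begin{lemma}\label{transfer}
For each $t\in U(K')$ there is a homomorphism $\rho_t:\Gamma_K\to G$ with $\rho_t(\Gamma_{K'})\subseteq G_1$ and $\theta\rho_t|_{\Gamma_{K'}}=\psi_t$, such that the following hold.
\begin{enumerate}
\item The discriminant of $\rho_t$ has norm $\ll D(\psi_t)$.
\item There are finitely many primes $\iP$ of $K'$, and for each a residue class modulo $\iP$ contained in $U(K'_\iP)$, such that $\rho_t$ is surjective whenever $t$ lies in all these classes.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal closure $\hat S$ of $S$ in $G$ is the direct product of the conjugates of $S$. Let $\Gamma_K$ act on it by conjugation through $\rho$. Then $\hat S$ is induced from the $\Gamma_{K'}$-group $S$. By the non-abelian Shapiro lemma \cite[1.29]{BS}, restriction followed by projection is a bijection $H^1(K,\hat S)\to H^1(K',S)$.

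So the cocycle $\sigma\mapsto\psi_t(\sigma)\theta\rho(\sigma)^{-1}$ comes from a cocycle $c_t:\Gamma_K\to\hat S$. After changing $c_t$ by a coboundary, this holds for the cocycles themselves and not only for their classes. Put $\rho_t=c_t\rho$. This is a homomorphism congruent to $\rho$ modulo $\hat S$. Since $\theta|_{\hat S}$ is the projection onto $S$, we have $\theta\rho_t|_{\Gamma_{K'}}=\psi_t$.

Let $\gamma$ run over representatives of $\Gamma_{K'}\backslash\Gamma_K$, one of them being $1$. For $\sigma\in\ker\rho$, the decomposition of $\rho_t(\sigma)$ along the factors of $\hat S$ is
\begin{equation}\label{factors}
\rho_t(\sigma)=\prod_\gamma\rho_t(\gamma)^{-1}\,\psi_t(\gamma\sigma\gamma^{-1})\,\rho_t(\gamma).
\end{equation}

(1) Let $\ip\nmid|G|$ be a prime of $K$ at which $\rho$ is unramified. Let $\sigma$ lift a generator of tame inertia at a prime $\bar\ip$ of $\overline K$ above $\ip$. For each $\iP\mid\ip$, the number of $\gamma$ with $\gamma\bar\ip$ above $\iP$ is the residue degree $f(\iP/\ip)$. By \eqref{factors} and subadditivity,
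$$\ind(\rho_t(\sigma))\le\sum_{\iP\mid\ip}f(\iP/\ip)\ind(s_\iP).$$
The finitely many other primes contribute a bounded factor to the discriminant. This proves (1).

(2) Let $L$ be the fixed field of $\ker\rho$. Over $L$, the family is a geometrically connected $S$-cover. We use the Chebotarev theorem for varieties over finite fields (\cite{Eke}; for curves see \cite[Proposition 4.1]{Mot}). It says that at every prime of $L$ of large norm, each conjugacy class of $S$ is the Frobenius class of the specializations in some residue class, and that these specializations are unramified there.

For each $s\in S$, choose a different large prime $\ip_s$ of $K$ that splits completely in $L$. Let $\sigma_s\in\ker\rho$ be a Frobenius element at a prime $\bar\ip_s$ above it. The primes $\gamma\bar\ip_s$ lie above distinct primes of $K'$, at which $K'$ and $L$ have the same completion. So we can choose residue classes that force $\psi_t(\sigma_s)$ to be $S$-conjugate to $s$, and $\psi_t(\gamma\sigma_s\gamma^{-1})=1$ for $\gamma\ne1$.

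By \eqref{factors}, the image of $\rho_t$ then meets every class of $S$. It contains $S$ by Jordan's lemma. It also surjects onto $G/\hat S$, so it contains every conjugate of $S$. Hence it is $G$.
\end{proof}

In the situation of Theorem \ref{count}(b), put $S=G$ and $K'=K$. Let $\Psi:\pi_1(U)\to G$ describe the regular extension, and put $\rho_t=\psi_t$. Then (1) is immediate, and (2) follows from the same Chebotarev argument. Both parts of Theorem \ref{count} therefore follow from the next lemma.

\subsubsection{Counting distinct specializations}
We distinguish specializations by large ramified primes, as in \cite{DZ} and \cite{BiG}.

\begin{lemma}
Let $\Psi$ have one parameter and weight $w$, and let $\varepsilon>0$. Fix nonempty open subsets of $U(K'_\iP)$ for a nonempty finite set of primes $\iP$. For large $y$, the points $t\in U(K')$ that lie in these sets and satisfy $D(\psi_t)\le y$ give at least $y^{2/w-\varepsilon}$ distinct homomorphisms $\psi_t$.
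\end{lemma}

\begin{proof}
After a change of coordinate, the branch points $\beta_1,\dots,\beta_r$ are algebraic integers. We have $r\ge2$ because $S\ne1$. Choose a finite Galois extension $M/\Q$ containing $K'$ and the $\beta_i$, over which $\Psi$ takes values in $S$.

We use Beckmann's theorem (\cite[Proposition 4.2]{Bec}; see also \cite{Con}), which gives the following for all primes $\iQ$ of $M$ outside a fixed finite set. The specialization at $t$ is unramified at $\iQ$ unless $t$ meets some $\beta_i$ modulo $\iQ$. If it meets $\beta_i$ with multiplicity $e$, the inertia group is conjugate to $\langle s_i^e\rangle$.

For $(u,v)\in O_{K'}^2$, let $\|(u,v)\|$ be the largest absolute value of a conjugate of $u$ or $v$. If $t=u/v\in U(K')$, Beckmann's theorem gives
$$D(\psi_t)^{[M:K']}\ll\prod_i|N_{M/\Q}(u-\beta_iv)|^{\ind(s_i)}.$$
Hence
\begin{equation}\label{Dbound}
D(\psi_t)\ll\|(u,v)\|^{dw}.
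\end{equation}

Let $B$ be large. For each prime $p\in[B,2B]$ that splits completely in $M$, choose a prime $\iQ_p$ of $M$ above it. There are $\gg B^2/\log^2B$ pairs $(p,q)$ of distinct such primes. To each pair attach the lattice
$$\Lambda_{p,q}=\{(u,v)\in O_{K'}^2:\ u-\beta_1v\in\iQ_p,\ \ u-\beta_2v\in\iQ_q\}.$$
It has rank $2d$, and index $pq$ in $O_{K'}^2$.

\emph{Most of these lattices have a short basis.} Fix a small $\eta>0$ and put $R=B^{(1-\eta)/d}$. Consider a nonzero vector $(u,v)\in\Lambda_{p,q}$ with $\|(u,v)\|\le R$. If $u=\beta_1v$, then $v\ne0$ and $(\beta_1-\beta_2)v\in\iQ_q$. So $q\le|N_{K'/\Q}(v)|\le R^d<B$, which is false. Likewise $u\ne\beta_2v$.

The norms of $u-\beta_1v$ and $u-\beta_2v$ are therefore nonzero and of size $B^{O(1)}$. So $(u,v)$ lies in only $O(1)$ of the lattices. There are $O(B^{2-2\eta})$ vectors with $\|(u,v)\|\le R$. Thus $\gg B^2/\log^2B$ of the lattices have first minimum greater than $R$. By Minkowski's second theorem, each of these has a basis $e_1,\dots,e_{2d}$ with
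$$\|e_j\|\ll B^2R^{1-2d}\le B^{1/d+2\eta}.$$

\emph{Choice of a point.} By weak approximation, there are a fixed integer $c\ge1$ and a fixed class in $(O_{K'}/c)^2$ such that $u/v$ lies in the given open sets for all $(u,v)$ in that class. As $pq$ is prime to $c$, the class contains a vector $e_0\in\Lambda_{p,q}$ whose coordinates in the basis $(e_j)$ lie in $[0,c)$.

Consider the four homomorphisms that send $(u,v)\in\Lambda_{p,q}$ to
$$u-\beta_1v\bmod\iQ_p^2,\qquad v\bmod\iQ_p,\qquad u-\beta_2v\bmod\iQ_q^2,\qquad v\bmod\iQ_q.$$
They take values in groups of order $p$ or $q$. The first is nonzero at $(pq,0)$. The second is nonzero at $(qb,q)$, where $b\in\Z$ and $b\equiv\beta_1\bmod\iQ_p$. The other two are nonzero by symmetry.

Each of them therefore vanishes on at most one fifth of the vectors $e_0+c\sum_j c_je_j$ with $c_j\in\{0,\dots,4\}$. Choose such a vector $(u,v)$ on which none vanishes, and put $t=u/v$. Then $t$ lies in the given open sets. It meets $\beta_1$ modulo $\iQ_p$ and $\beta_2$ modulo $\iQ_q$, each with multiplicity one. By Beckmann's theorem and \eqref{Dbound},
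$$pq\mid D(\psi_t),\qquad D(\psi_t)\ll B^{(1+2d\eta)w}.$$

A positive integer of this size is divisible by $pq$ for only $O(1)$ of our pairs. So we have $\gg B^2/\log^2B$ distinct homomorphisms $\psi_t$. Taking $\eta$ small proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{alt}}
Fix a surjection $\rho:\Gamma_K\to G$. We have $\Aut(S)=S_\mu$. Choose a nonzero $\lambda\in O_{K'}$ such that the sign of $\theta\rho$ is the character attached to $K'\bigl(\sqrt{(-1)^{\mu(\mu-1)/2}\lambda}\bigr)$.

We use Hilbert's polynomials with alternating group, twisted by $\lambda$. The untwisted polynomials were used to count fields by Landesman, Lemke Oliver and Thorne \cite{LLT}. In each parity we define a monic polynomial $P(X)$ of degree $\mu$ depending on parameters, and we denote its roots by $\xi_1,\dots,\xi_\mu$. We check that $\prod_jP'(\xi_j)$ is $\lambda$ times a square, and that the geometric Galois group is $A_\mu$. The action on the roots is then a family for $(\rho,S)$.

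\subsubsection{Even degree}
Let $\mu=2h+2$. With parameters $r_1,\dots,r_h,u$, put $R=X^h+r_1X^{h-1}+\dots+r_h$ and define $P$ by
$$P'=\mu XR^2,\qquad P(0)=\lambda u^2.$$
Then $\prod_jP'(\xi_j)=\mu^\mu\lambda u^2\prod_jR(\xi_j)^2$, which is $\lambda$ times a square. In particular the geometric group lies in $A_\mu$.

Specialize $R$ to $(X-1)^h$. The polynomial map $X\mapsto P(X)-P(0)$ then has distinct critical values at $0$ and $1$. Its monodromy group is transitive and contains a transposition and a $(\mu-1)$-cycle, so it is $S_\mu$. Over $\overline\Q(u)$ the group has index at most $2$ in $S_\mu$. Hence the geometric group is $A_\mu$.

Give $X$ degree $1$, $r_i$ degree $i$ and $u$ degree $h+1$. Then $P$ is homogeneous of degree $\mu$. The degrees of the parameters add up to $\kappa=\mu(\mu+2)/8$.

\subsubsection{Odd degree}
Let $\mu=2h+1$. With parameters $b,r_1,\dots,r_{h-1},u$, put
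$$R=X^h+r_1X^{h-1}+\dots+r_{h-1}X+2br_{h-1}.$$
The coefficient of $X$ in $(X-b)R^2$ is zero. So there is a unique $P$ with
$$XP'-P=(\mu-1)(X-b)R^2,\qquad P(b)=\lambda bu^2.$$
Its coefficients are polynomials in the parameters, because $P(0)=(\mu-1)bR(0)^2$ is divisible by $b$. Evaluating the first equation at the roots and multiplying gives
$$\prod_jP'(\xi_j)=(\mu-1)^{\mu-1}\lambda u^2R(0)^{-2}\prod_jR(\xi_j)^2.$$
This is again $\lambda$ times a square.

For $b=1$ and $R=X^h$ we have $P(X)=XP_1(1-X)$, where $P_1$ is the specialized polynomial of the even case in degree $\mu-1$. So the geometric group contains $A_{\mu-1}$. For values of $b$ and the $r_i$ with $P(0)\ne0$, we have $P=P_2(X)+\lambda u^2X$ with $P_2(0)\ne0$. This is irreducible in $\overline\Q[X,u]$, since $P_2/X$ has a simple pole. So the geometric group is also transitive, and it equals $A_\mu$.

Give $X$ and $b$ degree $1$, $r_i$ degree $i$ and $u$ degree $h$. Then $P$ is homogeneous of degree $\mu$. The degrees of the parameters add up to $\kappa=1+(\mu^2-1)/8$.

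\subsubsection{The count}
Let $B$ be large. Let each parameter of degree $i$ run over the integers of $K'$ whose conjugates have absolute value at most $B^i$, subject to the congruences of Lemma \ref{transfer}(2). This gives $\gg B^{d\kappa}$ points $t$. For each of them $\rho_t$ is surjective, and so the specialized polynomial $P_t$ is irreducible over $K'$. The polynomial $P_t$ determines $t$ up to the sign of $u$.

By homogeneity, there is a fixed integer $c\ge1$ such that, for every root $\xi$ of $P_t$, the number $c\xi$ is an algebraic integer whose conjugates are $O(B)$. Put $E=K'(\xi)$. The hypothesis $\ind\le m\ind_\mu$ on $S$ gives
$$D(\psi_t)\le(\Nm d_{E/K'})^m\ll B^{d\mu(\mu-1)m}.$$

Two distinct integers of $E$ differ by at least $1$ in some complex embedding. So $E$ contains $O(B^{d\mu})$ integers whose conjugates are $O(B)$, uniformly in $E$. Since $\xi$ determines $P_t$, a given homomorphism $\psi_t$ arises from $O(B^{d\mu})$ points $t$. By Lemma \ref{transfer},
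$$m\,\alpha(K,G)\ge\frac{\kappa-\mu}{\mu(\mu-1)}=
\begin{cases}
\dfrac{\mu-6}{8(\mu-1)}&\text{if $\mu$ is even,}\\[3mm]
\dfrac{\mu-7}{8\mu}&\text{if $\mu$ is odd.}
\end{cases}$$
Both expressions increase with $\mu$. Their values at $\mu=16$ and $\mu=17$ are $1/12$ and $5/68$ respectively, and both exceed $1/14$. \qed

\end{document}
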